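\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}

\def\H{\mathcal H}
\def\R{\mathbb R}
\def\F{\mathcal F}
\def\E{\mathcal E}
\def\A{\mathcal A}
\def\e{\varepsilon}
\def\s{\sigma}
\def\S{\Sigma}
\def\vphi{\varphi}
\def\om{\omega}
\def\Om{\Omega}
\def\pa{\partial}
\def\ov{\overline}
\def\Id{{\rm Id}}
\def\Div{{\rm div}\,}
\def\dist{{\rm dist}}
\def\diam{{\rm diam}}
\def\hd{{\rm hd}}
\def\Lip{{\rm Lip}}
\def\exc{{\rm exc}}
\def\II{{\rm II}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Sharp estimates on the shape of small droplets in a container}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
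We find the optimal rate at which global minimizers of the Gauss free energy approach their limit shape as the volume tends to zero. The estimate holds for every convex surface tension, for continuous adhesion, and in containers with $C^1$ walls and convex corners. For smoother data we locate the droplet and, in the isotropic case, obtain the optimal rate in $C^{1,\alpha}$ and the first correction to the spherical shape.
\end{abstract}

\maketitle

\section{Introduction}
This paper determines how far a small droplet at rest in a container can be from its limit shape. The container is a bounded open set $A\subset\R^n$, $n\ge2$, with Lipschitz boundary, and the droplet is a set of finite perimeter $E\subset A$. The surface tension is the support function $\Phi_K(\nu)=\sup_{y\in K}y\cdot\nu$ of a bounded open convex set $K$ containing the origin. Given an adhesion coefficient $\s$ on $\pa A$, the surface energy of $E$ is
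\[
\F(E)=P_K(E;A)+\int_{\pa A\cap\pa^*E}\s\,d\H^{n-1}\,,\qquad P_K(E;U)=\int_{U\cap\pa^*E}\Phi_K(\nu_E)\,d\H^{n-1}\,.
\]
For a potential $g\in L^\infty(A)$ and for small $m$, we study the minimizers $E_m$ of
\begin{equation}\label{problem}
\gamma(m)=\inf\Big\{\F(E)+\int_Eg:E\subset A\,,\ |E|=m\Big\}
\end{equation}
and their interfaces $M_m=\ov{A\cap\pa E_m}$. Classical capillarity is the isotropic case, in which $K$ is the unit ball $B$.

In the absence of a container, Figalli and Maggi \cite{FM} proved that rescaled minimizers lie within Hausdorff distance $C\,m^{1/n^2}$ of a translate of $K$. For $K=B$ and $\s=g=0$, small minimizers were described by Fall \cite{Fall} in smooth containers, and by Ritor\'e and Vernadakis \cite{RV} in convex polytopes. The closest earlier work is that of Maggi and Mihaila \cite{MM}, who assume that
\begin{equation}\label{hp MM}
K=B\,,\quad \mbox{$A$ is connected and $C^{1,1}$}\,,\quad \s\in\Lip(\pa A;(-1,1))\,,\quad g\in\Lip(A)\,.
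\end{equation}
To state their result, let $\s_0=\min\s$ and $H=\{x_n>0\}$, consider the spherical cap $\S=\ov H\cap\pa B_{\s_0e_n,1}$, and define $r_m$ by $r_m^n\,|H\cap B_{\s_0e_n,1}|=m$. By \cite[Theorem 1.1]{MM}, for small $m$ there are $p_m\in\pa A$ and a linear isometry $S_m$ such that
\begin{equation}\label{MM rate}
\s(p_m)-\s_0\le C\,m^{1/n}\,,\qquad \hd\Big(\frac{M_m-p_m}{r_m},S_m\S\Big)\le C\,m^{1/(2n^2)}\,.
\end{equation}
The same theorem shows that, for every $\alpha<1$, $M_m$ is a $C^{1,\alpha}$-hypersurface with boundary on $\pa A$, and that there are $C^{1,\alpha}$-diffeomorphisms $f_m:\S\to M_m$ such that, uniformly among minimizers,
\begin{equation}\label{MM C1}
\inf\big\{\|f_m-r_m\,S\|_{C^1(\S)}:\mbox{$S$ an isometry of $\R^n$}\big\}=o(m^{1/n})\,.
\end{equation}
Finding a rate in \eqref{MM C1} is left open in \cite{MM}.

Since then, sharp stability inequalities for droplets in a half-space have been obtained in \cite{PP,KS,CPP}, and Delgadino and Weser \cite{DW} have proved convergence to spherical caps, without a rate, for a class of local minimizers. We are not aware of an improvement of \eqref{MM rate}. Its exponent is the result of two losses: a square root in passing from energy to volume, and an $n$-th root in passing from volume to Hausdorff distance. We remove both. Our argument uses no regularity theory, and for this reason it applies far beyond \eqref{hp MM}.

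Let $\om$ be a modulus of continuity, that is, a continuous, concave, nondecreasing function on $[0,\infty)$ vanishing only at $0$. We make two assumptions.

\medskip

\noindent (H1) For every $p\in\pa A$ there are an open convex cone $T_p$ and a $C^1$-diffeomorphism $\phi_p:U\to V$ between neighborhoods of $0$ and $p$, such that $\phi_p(0)=p$, $\nabla\phi_p(0)=\Id$, $\phi_p(U\cap T_p)=V\cap A$, and $|\nabla\phi_p(x)-\nabla\phi_p(y)|\le C_p\,\om(|x-y|)$.

\medskip

\noindent (H2) $\s=k\cdot\nu_A$ a.e. on $\pa A$, for a map $k:\pa A\to K$ with $|k(x)-k(y)|\le C\,\om(|x-y|)$.

\medskip

\noindent The cone $T_p$ is the blow-up of $A$ at $p$. The limit droplet at $p$ and its interface are
\[
W_p=T_p\cap K_p\,,\qquad \S_p=\ov{T_p}\cap\pa K_p\,,\qquad\mbox{where }K_p=K-k(p)\,.
\]
We shall see that $|W_p|$ attains a positive minimum $v_0$ on $\pa A$. We set $r_m=(m/v_0)^{1/n}$, which agrees with the previous definition under \eqref{hp MM}.

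\begin{theorem}\label{thm main}
Assume {\rm (H1)}, {\rm (H2)} and $g\in L^\infty(A)$, and set $\e_m=\om(m^{1/n})$. There are positive constants $C_0$ and $m_0$, depending only on the data, such that for every minimizer $E_m$ of \eqref{problem} with $m\le m_0$ there is $p_m\in\pa A$ with
\begin{gather}\label{main trap}
A\cap\big(p_m+(1-C_0\e_m)\,r_m\,K_{p_m}\big)\subset E_m\subset p_m+(1+C_0\e_m)\,r_m\,K_{p_m}\,,
\\\label{main hd}
0\le|W_{p_m}|-v_0\le C_0\,\e_m\,,\qquad \hd\Big(\frac{M_m-p_m}{r_m},\S_{p_m}\Big)\le C_0\,\e_m\,.
\end{gather}
In particular, under \eqref{hp MM}, estimate \eqref{MM rate} holds with $m^{1/n}$ in place of $m^{1/(2n^2)}$.
\end{theorem}

\begin{remark}\label{rmk hp}
Let $A$ be of class $C^1$, and let $\s$ be continuous with $-\Phi_K(-\nu_A)<\s<\Phi_K(\nu_A)$. Then (H1) and (H2) hold for any common modulus $\om$ of $\nu_A$ and $\s$. In this case we always take $k(p)$ to be the barycenter of the section $K\cap\{y\cdot\nu_A(p)=\s(p)\}$; writing it in polar coordinates, one sees that it is a locally Lipschitz function of $(\nu_A(p),\s(p))$. If $K=B$, then $k=\s\,\nu_A$, and $|W_p|$ is a smooth function of $\s(p)$ with positive derivative. This gives the last assertion of the theorem.

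The assumptions also allow for convex polytopes and for cylinders with a flat bottom. Along an edge, and for $K=B$, (H2) amounts to the strict Concus--Finn condition \cite{CF}. Minimizers always exist. Indeed, if $k$ is the trace of a smooth map $\ov A\to K$, then $\F(E)=\int_{A\cap\pa^*E}(\Phi_K(\nu_E)-k\cdot\nu_E)+\int_E\Div k$ is coercive and lower semicontinuous, and both properties pass to uniform limits of $k$.
\end{remark}

The rate in Theorem \ref{thm main} is optimal for every modulus, dimension and contact angle.

\begin{proposition}\label{prop sharp}
Let $\s_0\in(-1,1)$, $K=B$ and $g=0$. Let $A$ be smooth and coincide with $H$ near the origin, and let $\s(x)=\s_0+\min\{\om(|x|),(1-\s_0)/2\}$. Then, for some $c>0$ and all small $m$,
\[
\inf_{x\in\R^n}\,\sup_{y\in M_m}\Big|\frac{|y-x|}{r_m}-1\Big|\ge c\,\om(m^{1/n})\,.
\]
\end{proposition}

The next theorem settles the question on \eqref{MM C1}. By Proposition \ref{prop sharp} with $\om(t)=t$, its exponent cannot be improved even in $C^0$.

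\begin{theorem}\label{thm smooth}
Assume \eqref{hp MM}. For every $\alpha\in(0,1)$ there are $C_\alpha,m_\alpha>0$ such that, for every minimizer $E_m$ with $m\le m_\alpha$, there are a linear isometry $S_m$ and a $C^{1,\alpha}$-diffeomorphism $f_m:\S\to M_m$ with
\[
\|f_m-(p_m+r_m\,S_m)\|_{C^{1,\alpha}(\S)}\le C_\alpha\,m^{2/n}\,.
\]
\end{theorem}

With slightly more regularity the first order terms can be computed. Let $\II_p$ be the second fundamental form of $\pa A$ (nonnegative if $A$ is convex), let $\II^\circ_p$ be its traceless part, and set
\[
\chi(t)=(1-t^2)^{-(n+1)/2}\int_t^1(1-s^2)^{(n-1)/2}\,ds\,.
\]
The substitution $s=1-(1-t)u$ shows that $\chi$ is smooth on $(-1,1]$.

\begin{theorem}\label{thm first order}
In the setting of Remark \ref{rmk hp}, let $A$ be of class $C^2$, $\s\in C^1(\pa A)$, $g\in C^0(\ov A)$ and $\om(t)=t$.

\smallskip

\noindent (i) Let $Z=\{p:|W_p|=v_0\}$ and $\beta(p)=g(p)-|W_p|^{-1}\int_{K_p\cap\pa T_p}\II_p(y,y)\,d\H^{n-1}(y)$. Then
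\[
\gamma(m)=n\,v_0^{1/n}\,m^{(n-1)/n}+m\,\min_Z\beta+o(m)\,,\qquad |W_{p_m}|=v_0+o(m^{1/n})\,,
\]
and every limit point of $p_m$ minimizes $\beta$ on $Z$. If $K=B$, then $Z=\{\s=\s_0\}$ and $\beta=g-{\rm tr}\,\II/((n+1)\chi(-\s))$.

\smallskip

\noindent (ii) Assume also \eqref{hp MM}. There are $c_m=p_m-\s_0r_m\nu_A(p_m)+O(r_m^2)$ and $\rho_m=r_m+O(r_m^2)$ such that, uniformly in $x\in M_m$,
\[
|x-c_m|=\rho_m+r_m^2\,\frac{\chi(-\xi\cdot\nu_A(p_m))}{2+2n\s_0\,\chi(-\s_0)}\,\II^\circ_{p_m}(\xi',\xi')+o(r_m^2)\,,
\]
where $\xi=(x-c_m)/|x-c_m|$, and $\xi'$ is the projection of $\xi$ on $\nu_A(p_m)^\perp$.
\end{theorem}

For $K=B$ and $\s=g=0$, statement (i) reduces to Fall's criterion that small isoperimetric regions approach the maximum points of the mean curvature \cite{Fall}. For $n=3$ and constant $\s$, formal expansions of this kind appear in the physics literature, see \cite{Gal}. Theorems \ref{thm smooth} and \ref{thm first order}-(ii) rely on the regularity proved in \cite{MM}, and we do not address their analogues for rougher or anisotropic data. The other results are independent of \cite{MM}.

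We next outline the argument. After a blow-up, the problem is a perturbation of size $\e$ of the isoperimetric problem in a convex cone. Suppose that the interface lies in a layer of width $\eta\gg\e$ around $\pa K$. We calibrate the energy with the field $x/|x|_K$, where $|\cdot|_K$ is the gauge of $K$, as in the strong isoperimetric inequalities of \cite{FJ,Neu}. This shows that the perturbation is felt only inside the layer, so that the isoperimetric deficit is $O(\e\eta)$ rather than $O(\e)$. The quantitative Wulff inequality \cite{FMP} then gives an error $O(\sqrt{\e\eta})$ in volume. Playing quadratic stability against a Lipschitz perturbation is a familiar device, see \cite{FM,CS}; here it has to be made to work for a rough wall.

The second ingredient is an isoperimetric inequality for subsets of a thin layer around an arbitrary convex hypersurface, Lemma \ref{lemma layer}. Through a level set argument in the manner of De Giorgi, it shows that a protrusion of height comparable to $\eta$ has volume comparable to $\eta$, whereas density estimates only give $\eta^n$. The wall term receives a favorable sign if the center of the calibration is moved slightly across the wall. Together, the two ingredients allow us to halve $\eta$ until it reaches the order of $\e$.

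Three further ideas are borrowed. The absorption of the adhesion into the surface tension is used in \cite{DPM}. The interpretation of the limit droplet as a Wulff shape, and the way of locating its vertex, come from \cite{FI,MM}. The grid argument in section \ref{section hd} follows \cite{MM}.

Section \ref{section cones} contains the stability theorem in perturbed cones. Theorem \ref{thm main} is proved in section \ref{section hd}, Theorem \ref{thm smooth} in section \ref{section smooth}, and the remaining statements in section \ref{section first order}.

\medskip

\noindent{\bf Sets in $\R^n$}: $B_{x,r}$ is the open ball of center $x$ and radius $r$, $B_r=B_{0,r}$, and $\hd$ is the Hausdorff distance. We write $x=(x',x_n)$ and $|x|_K=\inf\{t>0:x\in tK\}$. Cones have their vertex at the origin.

\medskip

\noindent{\bf Sets of finite perimeter}: We follow \cite{Mag}. Thus $\pa^*E$ is the reduced boundary and $\nu_E$ the outer normal, and we normalize so that $\pa E=\ov{\pa^*E}$. Inclusions between such sets are meant up to null sets. Surface integrals are taken with respect to $\H^{n-1}$, and $P_K(E)=P_K(E;\R^n)$.

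\section{Droplets in almost conical containers}\label{section cones}
In this section $T\ne\R^n$ is an open convex cone, $L$ is the linear space $\{z:z+T=T\}$, and $e$ is a vector with $B_{e,1}\subset T$. The open convex set $K$ satisfies $B_{1/\Lambda}\subset K\subset B_\Lambda$, so that $|\cdot|_K$ is $\Lambda$-Lipschitz. Constants depend only on $n$, $T$ and $\Lambda$. We set
\[
\exc(x,\nu)=\Phi_K(\nu)-\frac{x\cdot\nu}{|x|_K}\ge0\,,
\]
and note that $\exc(x,\nu)=0$ if $x\in\pa(tK)$ and $\nu$ is an outer normal to $tK$ at $x$.

We shall use the main theorem of \cite{FMP}. If $W$ is a bounded open convex set and $0<|F|=\rho^n|W|<\infty$, then there is $w\in\R^n$ such that
\begin{equation}\label{FMP}
P_W(F)\ge n\,|W|^{1/n}|F|^{(n-1)/n}\Big(1+c(n)\,\frac{|F\Delta(w+\rho W)|^2}{|F|^2}\Big)\,.
\end{equation}
Here $W$ need not contain the origin, because translating $W$ does not change $P_W(F)$.

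\subsection{An isoperimetric inequality in thin layers}

\begin{lemma}\label{lemma layer}
Let $0<\eta\le1/4$, $1/2\le t\le2$ and $\Gamma=\pa(tK)$, and fix a sign $\pm$. Let $G\subset\{0\le\pm(|x|_K-t)\le\eta\}$ have finite perimeter, and set
\[
a=\H^{n-1}(\Gamma\cap\pa^*G)\,,\qquad D=\eta\,|G|+\int_{\pa^*G\setminus\Gamma}\min\big\{\eta,\exc(x,\pm\nu_G)\big\}\,.
\]
Then $|G|^2\le C\,D\,(a+D/\eta)^{n/(n-1)}$.
\end{lemma}

\begin{proof}
We write $\nu=\pm\nu_G$, and consider the radial thickness $\ell(x)=\int_0^\infty1_G(\rho x/|x|_K)\,d\rho$. It is $0$-homogeneous and at most $\eta$.

\medskip

\noindent{\it Step one}: If $f$ is smooth and $0$-homogeneous, then $f\,x/|x|^n$ is divergence free, and so $\int_{\pa^*G}f\,(x\cdot\nu)/|x|^n=0$. This says that a signed measure on $S^{n-1}$ vanishes, so the identity extends to bounded Borel $f$. Where $x\cdot\nu<0$ we have $\exc\ge1/\Lambda$, and hence $\min\{\eta,\exc\}\ge\eta/\Lambda$. For $f\ge0$ it follows that
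\begin{equation}\label{flux}
\int_{\pa^*G}f\,|x\cdot\nu|\le C\int_{\pa^*G\cap\{x\cdot\nu<0\}}f\le C\int_{\Gamma\cap\pa^*G}f+C\,\frac D\eta\,\sup f\,.
\end{equation}
Almost every ray on which $\ell>0$ meets $\pa^*G$. By the area formula for the radial projection, and by \eqref{flux} with $f=1$,
\[
\H^{n-1}(S^{n-1}\cap\{\ell>0\})\le\int_{\pa^*G}\frac{|x\cdot\nu|}{|x|^n}\le C\Big(a+\frac D\eta\Big)\,.
\]
Let $q=2(n-1)/(n-2)$, with $q=\infty$ if $n=2$, so that $2(1-1/q)=n/(n-1)$. Since $|G|\le C\int_{S^{n-1}}\ell$, H\"older's inequality reduces the lemma to
\begin{equation}\label{sobolev}
\|\ell\|_{L^q(S^{n-1})}^2\le C\,D\,.
\end{equation}

In proving \eqref{sobolev} we may assume that $\pa K$ is smooth. Indeed, take smooth convex sets $K_j\to K$. For the upper sign we choose $K_j\supset\ov K$ and $G_j=G\setminus tK_j$. For the lower sign we choose $\ov{K_j}\subset K$ and $G_j=G\cap tK_j$. Then $G_j$ is admissible for $K_j$, and $\pa^*G_j\setminus\pa(tK_j)\subset\pa^*G\setminus\Gamma$. The corresponding functions $\ell$ and $\exc$ converge uniformly, so \eqref{sobolev} passes to the limit.

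\medskip

\noindent{\it Step two}: We bound the tangential components of $\nu$. It suffices to estimate $\ell$ in the cone over one face of the cube, say over $Q\times\{1\}$ with $Q=(-1,1)^{n-1}$. There we use the coordinates
\[
x=\rho\,X(y)\,,\qquad X(y)=\frac{(y,1)}{\vphi(y)}\,,\qquad\vphi(y)=|(y,1)|_K\,,
\]
and regard $\ell$ as a function of $y\in Q$. The function $\vphi$ is convex, $\Lambda$-Lipschitz, and at least $1/\Lambda$. Fix $i\le n-1$, and note that $e_i=\vphi\,\pa_iX+\pa_i\vphi\,X$. The inequality $(y+\delta e_i,1)\cdot\nu\le\vphi(y+\delta e_i)\,\Phi_K(\nu)$ can therefore be rewritten as
\[
\delta\,\vphi(y)\,\pa_iX\cdot\nu\le\vphi(y+\delta e_i)\,\exc(x,\nu)+\big[\vphi(y+\delta e_i)-\vphi(y)-\delta\,\pa_i\vphi(y)\big]\,X\cdot\nu\,.
\]
By convexity, the bracket lies between $0$ and $\Delta_\delta\vphi(y)=\vphi(y+\delta e_i)+\vphi(y-\delta e_i)-2\vphi(y)$. Using both signs of $\delta$, we find for $0\le\delta\le\eta$ that
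\begin{equation}\label{pointwise}
\delta\,|\pa_iX\cdot\nu|\le C\,\min\{\eta,\exc(x,\nu)\}+C\,\Delta_\delta\vphi(y)\,|x\cdot\nu|\qquad\mbox{on $\pa^*G$}\,.
\end{equation}
(The minimum can be inserted because the left-hand side is at most $C\eta$.) Moreover,
\begin{equation}\label{second difference}
\Delta_\delta\vphi\le2\Lambda\,\delta\,,\qquad\int_{-1}^1\Delta_\delta\vphi\,dy_i\le2\Lambda\,\delta^2\,.
\end{equation}
The second bound holds since, after cancellations, the integral consists of two differences between integrals of $\vphi$ over adjacent intervals of length $\delta$.

\medskip

\noindent{\it Step three}: Let $\hat y$ denote $y$ without its $i$-th entry, and let $\mu_i(\hat y)\le\eta$ be the essential supremum of $\ell$ in the variable $y_i$. (If $n=2$, then $\mu_1$ is a number and there is no integration in $\hat y$.) By the change of variables formula \cite[Proposition 17.1]{Mag}, $\ell\in BV(Q)$, and $|D_i\ell|$ is at most $C$ times the projection on $Q$ of the measure $|\pa_iX\cdot\nu|\,d\H^{n-1}$ on $\pa^*G$. The density of this measure vanishes a.e. on $\Gamma$, to which $\pa_iX$ is tangent. On a segment, the essential supremum is bounded by the mean plus the total variation. We multiply this bound by $\mu_i$, integrate in $\hat y$, and use \cite[Theorem 3.103]{AFP} to get
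\[
\int\mu_i^2\,d\hat y\le C\,\eta\,|G|+C\int_{\pa^*G\setminus\Gamma}\mu_i\,|\pa_iX\cdot\nu|\,,
\]
where the last integral is restricted to the cone.

Given $\theta\in(0,1)$, we apply \eqref{pointwise} with $\delta=\theta\mu_i(\hat y)$. We then apply \eqref{flux} with $f=\Delta_{\theta\mu_i}\vphi$ in the cone and $f=0$ outside. By \eqref{second difference}, $\sup f\le C\eta$ and $\int_\Gamma f\le C\int_Qf\le C\theta^2\int\mu_i^2$. Hence
\[
\int\mu_i^2\,d\hat y\le\frac{C}\theta\,D+C\,\theta\int\mu_i^2\,d\hat y\,,
\]
and a small fixed $\theta$ gives $\int\mu_i^2\le C\,D$. If $n=2$ this is \eqref{sobolev}. If $n\ge3$, the Gagliardo--Loomis--Whitney inequality yields
\[
\int_Q\ell^q\le\int_Q\prod_{i=1}^{n-1}\mu_i^{2/(n-2)}\le\prod_{i=1}^{n-1}\Big(\int\mu_i^2\Big)^{1/(n-2)}\le(C\,D)^{q/2}\,.\qedhere
\]
\end{proof}

\subsection{A linear stability theorem}
Let $\Om=\Psi(T)$ for a map $\Psi:\R^n\to\R^n$, and let $\s$ and $g$ be Borel functions on $\pa\Om$ and $\Om$. For a small $\e>0$ we assume that
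\begin{equation}\label{hp eps}
\sup|\Psi-\Id|+\Lip(\Psi-\Id)\le\e\,,\qquad|\s|\le\e\,,\qquad|g|\le\e\,.
\end{equation}
Then $\Om$ is a Lipschitz epigraph in the direction $e$, and $|\nu_\Om\circ\Psi-\nu_T|\le C\e$ a.e. on $\pa T$. Also $\ov T+2\e e\subset\Om\subset T-2\e e$, and inside $2K$ these sets differ by a volume $O(\e)$. On $\pa T$ we have $y\cdot\nu_T=0$ and $e\cdot\nu_T\le-1$, while $\H^{n-1}(\pa T\cap tK)$ is homogeneous in $t$. Therefore
\begin{equation}\label{wall}
\begin{gathered}
|x\cdot\nu_\Om|\le C\e\quad\mbox{and}\quad e\cdot\nu_\Om\le-\tfrac12\qquad\mbox{a.e. on $\pa\Om\cap2K$}\,,
\\
\H^{n-1}\big(\pa\Om\cap\{||x|_K-1|\le\eta\}\big)\le C\eta\qquad\mbox{if $\e\le\eta\le\tfrac12$}\,.
\end{gathered}
\end{equation}
For bounded sets $F\subset\Om$ we define
\[
\E(F)=P_K(F;\Om)+\int_{\pa\Om\cap\pa^*F}\s+\int_Fg\,,\qquad J(F)=\E(F)-(n-1)|F|\,.
\]
The bounded field $(x-v)/|x-v|_K$ has divergence $(n-1)/|x-v|_K$. Thus, for every $v\in\R^n$,
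\begin{equation}\label{calibration}
\begin{split}
J(F)={}&\int_{\Om\cap\pa^*F}\exc(x-v,\nu_F)+\int_F\Big(\frac{n-1}{|x-v|_K}-(n-1)+g\Big)
\\
&+\int_{\pa\Om\cap\pa^*F}\Big(\s-\frac{(x-v)\cdot\nu_\Om}{|x-v|_K}\Big)\,.
\end{split}
\end{equation}
We say that $F\subset\Om$ is {\it $\eta$-trapped about $z$} if
\[
\Om\cap\big(z+(1-\eta)K\big)\subset F\subset z+(1+\eta)K\,,
\]
and we omit the center when $z=0$. Finally, we set
\begin{gather}\label{Estar}
\E_*=(n-1)|T\cap K|+|\Om\cap K|+\int_{K\cap\pa\Om}(\s-x\cdot\nu_\Om)+\int_{\Om\cap K}g=n\,|T\cap K|+O(\e)\,,
\\\nonumber
\mathcal R(F)=\int_{\Om\cap\pa^*F}\exc(x,\nu_F)+(n-1)\int_\Om(1_F-1_K)\Big(\frac1{|x|_K}-1\Big)\,.
\end{gather}

\begin{lemma}\label{lemma energy}
If $\e\le\eta\le1/2$, $F$ is $\eta$-trapped and $|F|=|T\cap K|$, then
\[
\E(F)=\E_*+\mathcal R(F)+O(\e\eta)\ge\E_*-C\eta^2\,.
\]
Moreover, there is $\rho=1+O(\e)$ with $|\Om\cap\rho K|=|T\cap K|$ and $\E(\Om\cap\rho K)\le\E_*+C\e^2$.
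\end{lemma}

\begin{proof}
On $\pa K$ we have $x\cdot\nu_K=\Phi_K(\nu_K)\ge1/\Lambda$, so $\H^{n-1}(\pa K\cap\pa\Om)=0$ by \eqref{wall}. The divergence theorem for the field $x$ then gives $\E_*=J(\Om\cap K)+(n-1)|T\cap K|$. We subtract the identities \eqref{calibration} for $F$ and $\Om\cap K$, with $v=0$. These sets, and their traces on $\pa\Om$, differ only in $\{||x|_K-1|\le\eta\}$. By \eqref{wall}, the wall term and the potential contribute $O(\e\eta)$. This proves the first claim, as $\mathcal R(F)\ge-C\eta^2$. The second follows because $\Om\cap\rho K$ is $C\e$-trapped and $\exc$ vanishes on its interface.
\end{proof}

\begin{lemma}\label{lemma vertex}
For $r>0$ and $w\in\R^n$ we have $\min\{1,\dist(w,L)\}\le C(T,r)\,|B_r\cap(T\Delta(w+T))|$.
\end{lemma}

\begin{proof}
We may assume $w\in L^\perp$. If $\zeta\in C^1_c(B_r)$, then $\Div(\zeta\,(x-w))$ has integral $0$ over $w+T$, and integral $-w\cdot\int_T\nabla\zeta$ over $T$. Hence
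\[
\Big|w\cdot\int_T\nabla\zeta\Big|\le C(\zeta)\,(1+|w|)\,|B_r\cap(T\Delta(w+T))|\,.
\]
A vector $z$ orthogonal to every $\int_T\nabla\zeta$ satisfies $z\cdot D1_T=0$ in $B_r$, and by scaling in $\R^n$, so $z\in L$. Thus finitely many of the left-hand sides control $|w|$.
\end{proof}

\begin{theorem}\label{thm cone}
There are positive constants $\e_0$, $\eta_0$ and $C$ such that the following holds. Assume \eqref{hp eps} with $\e\le\e_0$. Let $E$ be $\eta_0$-trapped, with $|E|=|T\cap K|$, and suppose that $\E(E)\le\E(F)$ whenever $F\subset\Om\cap2K$ and $|F|=|E|$. Then $E$ is $C\e$-trapped about some $z\in L$ with $|z|\le1$.
\end{theorem}

\begin{proof}
In the first four steps we assume that $E$ is $\eta$-trapped, where $\eta$ is small and $\eta\ge C_1\e$ for a large constant $C_1$. All competitors will be contained in $(1+C\eta)K$. We set $N=1+\Lambda|e|$.

\medskip

\noindent{\it Step one}: We estimate the effect of cutting and filling. Let $F$ be $\eta$-trapped, $C_1\e\le s\le\eta$ and $|t-1|\le N\eta$. According to a sign $\pm$, define
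\[
(+)\quad v=-s\,e\,,\ \ G=F\setminus(v+tK)\,;\qquad\quad(-)\quad v=s\,e\,,\ \ G=\big(\Om\cap(v+tK)\big)\setminus F\,.
\]
With $\Gamma=v+\pa(tK)$, we claim that
\begin{equation}\label{cut}
J(F)-J(F\Delta G)\ge\int_{(\Om\cap\pa^*G)\setminus\Gamma}\exc(x-v,\pm\nu_G)+\frac s8\,\H^{n-1}(\pa\Om\cap\pa^*G)-C\eta\,|G|\,.
\end{equation}
We compare the three terms of \eqref{calibration}. By \cite[Theorem 16.3]{Mag}, the interface of $F\Delta G$ has two parts. One is the interface of $F$ on the side of $\Gamma$ that is not modified. The other lies on $\Gamma$ and is oriented by the outer normal of $v+tK$, so that $\exc$ vanishes there. On the modified side $\nu_F=\pm\nu_G$. This gives the first term in \eqref{cut}. Next, $||x-v|_K-1|\le N\eta$ on $\ov G$, so the bulk integrand is $O(\eta)$ there. Finally, by \eqref{wall}, on $\pa\Om\cap\pa^*G$ we have
\[
\pm\Big(\s-\frac{(x-v)\cdot\nu_\Om}{|x-v|_K}\Big)\ge\frac s4-C\e\ge\frac s8\,.
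\]

\medskip

\noindent{\it Step two}: We remove the volume constraint, by showing that
\begin{equation}\label{unconstrained}
J(E)\le J(F)+C\eta\,\big||F|-|E|\big|\qquad\mbox{for every $\eta$-trapped $F$}\,.
\end{equation}
We use step one with $s=\eta$, taking the upper sign if $|F|\ge|E|$ and the lower sign otherwise. The set $v+tK$ is contained in $(1-\eta)K$ for $t=1-N\eta$, and contains $(1+\eta)K$ for $t=1+N\eta$. So $|F\Delta G|=|E|$ for some intermediate $t$, and then $|G|=||F|-|E||$. Minimality gives $J(E)\le J(F\Delta G)$, and \eqref{cut} implies \eqref{unconstrained}.

\medskip

\noindent{\it Step three}: We prove that for every $\kappa\in(0,1)$ there is $\theta>0$ such that
\begin{equation}\label{L1 Linfty}
\e+|E\Delta(\Om\cap K)|\le\theta\,\eta\qquad\Longrightarrow\qquad\mbox{$E$ is $\kappa\eta$-trapped}\,.
\end{equation}
Here constants may depend on $\kappa$, but not on $\theta$. Fix a sign. We apply step one with $F=E$, $s=\kappa\eta/(4N)$ and $t=1\pm\lambda$, where $\lambda\in[\kappa\eta/4,\kappa\eta/2]$. This is allowed if $\theta$ is small. Let $G_\lambda$ be the resulting set and $V(\lambda)=|G_\lambda|$.

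Since $||x-v|_K-|x|_K|\le\kappa\eta/4$, we have $G_\lambda\subset E\Delta(\Om\cap K)$. In particular $V\le\theta\eta$, and $E\Delta G_\lambda$ is $\eta$-trapped. For the same reason, Lemma \ref{lemma layer} applies to $G_\lambda-v$. By \eqref{unconstrained}, the left-hand side of \eqref{cut} is at most $C\eta V$. Bounding $\min\{\eta,\exc\}$ by $\exc$ in $\Om$ and by $\eta$ on $\pa\Om$, we obtain $D\le C\eta V$. The coarea formula gives $a\le-\Lambda V'$ for a.e. $\lambda$. The lemma thus yields
\[
V^{(n-1)/n}\le C\,\eta^{(n-1)/n}\,(-V'+V)\qquad\mbox{a.e.}
\]
As $V\le\theta^{1/n}V^{(n-1)/n}$, the last term can be absorbed for small $\theta$. So $-(V^{1/n})'\ge c\,\eta^{-(n-1)/n}$ a.e. on $\{V>0\}$. If $V(\kappa\eta/2)$ were positive, an integration would give $(\theta\eta)^{1/n}\ge c\,\eta^{1/n}$, which is false for small $\theta$. Hence $V(\kappa\eta/2)=0$. The two signs give the two inclusions required in \eqref{L1 Linfty}.

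\medskip

\noindent{\it Step four}: We find $z\in L$ such that
\begin{equation}\label{L1}
|z|\le C\eta\,,\qquad\big|E\Delta\big(\Om\cap(z+K)\big)\big|\le C\sqrt{\e\eta}\,.
\end{equation}
By Lemma \ref{lemma energy} and minimality, $\mathcal R(E)\le C\e\eta$. We discard a neighborhood of the wall by setting
\[
T_*=T+2\e e\,,\qquad F=E\cap T_*\,,\qquad W=K\cap T_*\,.
\]
We have $\Phi_W\le\Phi_K$. By convexity, we also have $\Phi_W(\nu_{T_*})\le x\cdot\nu_{T_*}$ on $\pa T_*$, where $x\cdot\nu_{T_*}=O(\e)$. The divergence theorem for $x/|x|_K$ therefore gives
\[
P_W(F)\le\int_{T_*\cap\pa^*E}\exc(x,\nu_E)+\int_F\frac{n-1}{|x|_K}+\int_{\pa T_*\cap\pa^*F}\Big(1-\frac1{|x|_K}\Big)\,x\cdot\nu_{T_*}\,.
\]
Applied to $x-x/|x|_K$ on $W$, it gives
\[
n|W|=\int_W\frac{n-1}{|x|_K}+\int_{\pa T_*\cap\pa^*W}\Big(1-\frac1{|x|_K}\Big)\,x\cdot\nu_{T_*}\,.
\]
The traces of $F$ and $W$ differ only where $||x|_K-1|\le\eta$, so the two boundary terms differ by $O(\e\eta)$. The set $\Om\setminus T_*$ contributes $O(\e\eta)$ to the bulk term of $\mathcal R(E)$, and a nonnegative amount to its surface term. Subtracting, we find
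\[
P_W(F)\le|W|+(n-1)|F|+\mathcal R(E)+C\e\eta\le n\,|W|^{1/n}|F|^{(n-1)/n}+C\e\eta\,.
\]
In the last inequality we used $|F|=|W|+O(\e)$ and a Taylor expansion. By \eqref{FMP}, there is $w$ with $|F\Delta(w+W)|\le C\sqrt{\e\eta}$.

Since $|F\Delta W|\le C\eta$, we get $|W\Delta(w+W)|\le C\eta$. As $|W|\ge c$ and $\diam\,W\le C$, this forces $|w|\le C\eta$. Inside $K/2$ the sets $F$ and $w+W$ then coincide with $T_*$ and $w+T_*$, and Lemma \ref{lemma vertex} gives $\dist(w,L)\le C\sqrt{\e\eta}$. The projection $z$ of $w$ on $L$ satisfies \eqref{L1}.

\medskip

\noindent{\it Step five}: Translations along $L$ preserve \eqref{hp eps}, so the previous steps apply about any center in $L$ close to the origin. By \eqref{L1}, $E$ is $C_2\eta$-trapped about $z$. We apply \eqref{L1 Linfty} about $z$, with $C_2\eta$ in place of $\eta$ and $\kappa=1/(2C_2)$. We conclude that $E$ is $(\eta/2)$-trapped about $z$, provided $\eta\ge C_3\e$.

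Starting from $\eta_0$, we repeat this until the width drops below $C_3\e$. The center moves by at most $C\eta_0$ in total. If $\eta_0$ is small, all competitors therefore remain in $2K$.
\end{proof}

\section{Hausdorff convergence to the limit droplet}\label{section hd}
We return to problem \eqref{problem}. The task is to show that, after a blow-up, small minimizers satisfy the assumptions of Theorem \ref{thm cone}. By concavity, $\om(Ct)\le C\om(t)$ for $C\ge1$, and $t\le C\om(t)$ for $t\le1$.

\begin{proof}[Proof of Theorem \ref{thm main}]
{\it Step one}: We collect some bounds for sets of small diameter. Since $\int_{\pa^*E}\nu_E=0$, for $p\in\pa A$ and $E\subset A$ we have
\begin{equation}\label{absorb}
\F(E)=P_{K_p}(E;A)+\int_{\pa A\cap\pa^*E}(k-k(p))\cdot\nu_A\,.
\end{equation}
Near $p$, some constant vector $e$ satisfies $e\cdot\nu_A\le-1/2$. If $E\subset B_{p,r}$ with $r$ small, the same identity thus gives $\H^{n-1}(\pa A\cap\pa^*E)\le C\,P(E;A)$. Setting $F=\phi_p^{-1}(E)$, we deduce from \eqref{absorb} and the area formula that
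\begin{equation}\label{local}
P(E)\le C\,\F(E)\,,\qquad\frac{\F(E)}{P_{K_p}(F;T_p)}=1+O(\om(r))\,,\qquad\frac{|E|}{|F|}=1+O(\om(r))\,,
\end{equation}
with constants depending on $p$. Moreover $\Phi_{W_p}\le\Phi_{K_p}$ and $\Phi_{W_p}(\nu_{T_p})=0$, so that
\begin{equation}\label{cone isop}
P_{K_p}(F;T_p)\ge P_{W_p}(F)\ge n\,|W_p|^{1/n}|F|^{(n-1)/n}\,,
\end{equation}
with equalities if $F=tW_p$.

Testing these relations with $E=\phi_q(tW_q)$, for $q$ near $p$ and $t\to0$, shows that $p\mapsto|W_p|$ is lower semicontinuous. Hence the minimum $v_0$ exists, and $0<v_0<|K|$. The competitors $\phi_p(tW_p)$ at a minimum point $p$ give
\begin{equation}\label{upper}
\gamma(m)\le(1+C\e_m)\,n\,v_0^{1/n}m^{(n-1)/n}\,.
\end{equation}
We now cover $\pa A$ by finitely many small balls in which \eqref{local} holds, and use \eqref{FMP} with $W=K$ away from $\pa A$. We obtain that, uniformly as $\diam\,G\to0$ with $G\subset A$,
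\begin{equation}\label{small sets}
P(G)\le C\,\F(G)\,,\qquad\F(G)\ge(1-o(1))\,n\,v_0^{1/n}|G|^{(n-1)/n}\,.
\end{equation}

Let $E_j$ be minimizers with volumes $m_j\to0$, and write $r_j=r_{m_j}$, $\e_j=\e_{m_j}$. It suffices to prove \eqref{main trap} and \eqref{main hd} along a subsequence, with a constant independent of $j$. Indeed, if the theorem failed, the best constant would diverge along some such sequence.

\medskip

\noindent{\it Step two}: We prove convergence in volume. By Fubini's theorem, there is a grid of cubes $Q$ of side $\sqrt{r_j}$ whose faces cut $E_j$ in a total area at most $C\,m_j/\sqrt{r_j}$. By \eqref{upper},
\begin{equation}\label{grid}
\sum_Q\F(E_j\cap Q)\le\F(E_j)+C\,m_j/\sqrt{r_j}\le(1+o(1))\,n\,v_0\,r_j^{n-1}\,.
\end{equation}
By \eqref{small sets} we get $P(E_j)\le C\,r_j^{n-1}$. We also get that the numbers $t_Q=|E_j\cap Q|/m_j$ satisfy
\[
(\max t_Q)^{-1/n}\le\sum t_Q^{(n-1)/n}\le1+o(1)\,.
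\]
So there are cubes $Q_j$ with $t_{Q_j}\to1$. Along a subsequence they converge to a point $p$. This point lies on $\pa A$, by \eqref{FMP}, \eqref{grid} and $v_0<|K|$.

Write $\phi=\phi_p$, $T=T_p$, $W=W_p$, and let $L$ be as in section \ref{section cones}. The sets $F_j=\phi^{-1}(E_j\cap Q_j)/r_j$ satisfy $|F_j|\to v_0$ and $\limsup P_{K_p}(F_j;T)\le n\,v_0$. By \eqref{cone isop} and \eqref{FMP}, we have $|W|=v_0$ and $|(F_j-w_j)\Delta W|\to0$ for some $w_j\in\R^n$.

We claim that $\dist(w_j,L)\to0$ along a subsequence. We may assume that the convex sets $T-w_j$ converge locally to an open convex set $T'\supset W$. Since $T'+T\subset T'$ and $W+T=T$, we have $T\subset T'$. By lower semicontinuity,
\[
P_{K_p}(W;T')\le\liminf P_{K_p}(F_j;T)\le n|W|=P_{K_p}(W;T)\,.
\]
So the relatively open subset $T'\cap K_p\cap\pa T$ of $\pa T$ has zero area, and is empty. As $T'\cap K_p$ is connected, it equals $W$. Lemma \ref{lemma vertex} now proves the claim.

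We can thus take $w_j\in L\subset\pa T$. Since $F_j$ meets $w_j+W$, we have $r_jw_j\to0$. Set
\[
q_j=\phi(r_jw_j)\in\pa A\,,\qquad A_j=\frac{A-q_j}{r_j}\,,\qquad\widetilde E_j=\frac{E_j-q_j}{r_j}\,.
\]
The maps $y\mapsto(\phi(r_jw_j+r_jy)-q_j)/r_j$ converge to the identity in $C^1_{\rm loc}$. Hence $A_j\to T$ locally, and $|\widetilde E_j\Delta W|\to0$.

\medskip

\noindent{\it Step three}: We show that, for every $\eta>0$ and all large $j$,
\begin{equation}\label{qualitative}
A_j\cap(1-\eta)K_p\subset\widetilde E_j\subset(1+\eta)K_p\,.
\end{equation}
Let $\F_j(F)=r_j^{1-n}\F(q_j+r_jF)$. Fix $Y_1,Y_2\in C^\infty_c(T;\R^n)$ with disjoint supports and $\int_W\Div Y_i=1$. For large $j$ the supports lie in $A_j$, and $\int_{\widetilde E_j}\Div Y_i\ge1/2$. If $\rho_0$ is small, $F\subset A_j$ and $F\Delta\widetilde E_j\subset B_{x,\rho_0}$, then this ball is away from the support of one field $Y_i$. The map $\Id+tY_i$ restores the volume of $F$ for some $|t|\le C|F\Delta\widetilde E_j|$. Since $P(\widetilde E_j)\le C$, it changes the surface and potential energies by at most $C|t|$, see \cite[Proposition 17.1, Lemma 17.9]{Mag}. By minimality,
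\[
\F_j(\widetilde E_j)\le\F_j(F)+C\,|F\Delta\widetilde E_j|\,.
\]

Let $G=\widetilde E_j\cap B_{x,\rho}$ and $u(\rho)=|G|$. We take $F=\widetilde E_j\setminus G$, and use \eqref{small sets} and the isoperimetric inequality. For a.e. $\rho<\rho_0$ we find
\[
c\,u^{(n-1)/n}\le\F_j(G)\le\F_j(\widetilde E_j)-\F_j(F)+C\,u'\le C\,u+C\,u'\,.
\]
Hence $u(\rho)\ge c\,\rho^n$ at every density point $x$ of $\widetilde E_j$, for all $\rho$ below a constant independent of $j$. The same estimate holds for $A_j\setminus\widetilde E_j$. Indeed, $\F(E)-\int_{\pa A}\s$ is the surface energy of $A\setminus E$ for the data $(-K,-k)$, for which \eqref{small sets} holds too. Since $|\widetilde E_j\Delta(A_j\cap K_p)|\to0$, the two density estimates imply \eqref{qualitative}.

\medskip

\noindent{\it Step four}: We apply Theorem \ref{thm cone}. Let $S_j=\nabla\phi(r_jw_j)$. Then $S_j\to\Id$, $T_{q_j}=S_jT$ and $|W_{q_j}|\to v_0$. Set
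\[
s_j=\Big(\frac{m_j}{|W_{q_j}|}\Big)^{1/n}\,,\qquad K^j=S_j^{-1}K_{q_j}\,,
\]
and change variables by $x=q_j+s_jS_jy$. On any fixed ball the container becomes $\Psi_j(T)$, where
\[
\Psi_j(y)=(s_jS_j)^{-1}\big(\phi(r_jw_j+s_jy)-q_j\big)
\]
is $C\e_j$-close to the identity in $C^1$. The minimizer becomes a set of volume $|T\cap K^j|$. By \eqref{absorb}, the total energy becomes $s_j^{n-1}\det S_j$ times the functional $\E$ associated with $K^j$, with adhesion $S_j^{-1}(k-k(q_j))\cdot\nu_\Om$ and potential $s_jg$. After cutting off the data outside a large ball, \eqref{hp eps} holds with $\e=C\e_j$. By \eqref{qualitative}, the minimizer is $\eta_0$-trapped for large $j$. Hence it is $C\e_j$-trapped about some $z_j\in L$ with $|z_j|\le1$.

It follows that its interface lies within distance $C\e_j$ of $z_j+(\ov T\cap\pa K^j)$. Conversely, let $\xi\in\ov T\cap\pa K^j$. For a large constant $C'$, the segment $\{z_j+2\e e+t\xi:|t-1|\le C'\e_j\}$ lies in the container and joins the inside of the droplet to the outside. So it meets the interface, and the two sets are at Hausdorff distance at most $C\e_j$.

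Lemma \ref{lemma energy} and \eqref{Estar} give $\gamma(m_j)\ge(1-C\e_j)\,n|W_{q_j}|^{1/n}m_j^{(n-1)/n}$. Comparing with \eqref{upper}, we find $|W_{q_j}|\le v_0+C\e_j$, and thus $s_j=(1+O(\e_j))\,r_j$. Finally, let $p_j=\phi(r_jw_j+s_jz_j)\in\pa A$. Then
\[
|p_j-q_j-s_jS_jz_j|\le C\e_jr_j\,,\qquad|k(p_j)-k(q_j)|\le C\e_j\,,\qquad T_{p_j}=(S_j+O(\e_j))\,T\,.
\]
Returning to the variable $x$, we obtain \eqref{main trap} and \eqref{main hd}.
\end{proof}

\section{The rate of $C^{1,\alpha}$-convergence}\label{section smooth}
We now assume \eqref{hp MM}. We write the interface as a radial graph, and pass from Theorem \ref{thm main} to Theorem \ref{thm smooth} by a Schauder estimate.

\begin{proof}[Proof of Theorem \ref{thm smooth}]
{\it Step one}: Let $r=r_m$, choose a linear isometry $S_m$ with $S_me_n=-\nu_A(p_m)$, and use the coordinates $x\mapsto p_m+rS_mx$. On a large ball the container becomes $\Om=\Psi(H)$, where $\Psi(x)=x+h(x')e_n$ and $\|h\|_{C^{1,1}}\le Cr$. Let $E$ and $M$ be the rescaled minimizer and interface. By Theorem \ref{thm main}, $\s(p_m)=\s_0+O(r)$ and $\hd(M,\S)\le Cr$. We use \eqref{absorb} with $\s_0\nu_A(p_m)$ in place of $k(p)$. The rescaled energy then has surface tension $\Phi(\nu)=|\nu|+\s_0\nu_n$, an adhesion coefficient of Lipschitz norm $O(r)$, and a potential of size $O(r)$.

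For $\xi\in\S$ let $\nu=\xi-\s_0e_n$ be the unit normal, and let $a=\xi\cdot\nu\ge1-|\s_0|$. By \eqref{MM C1}, $M$ is the image of $\S$ under a map which is $o(1)$-close in $C^1$ to an isometry. Every limit of these isometries preserves $\S$, so the tangent planes of $M$ converge uniformly to those of $\S$. As $a>0$, the radial projection from $\Psi^{-1}(M)$ to $\S$ is a local diffeomorphism which maps boundary into boundary. It is thus a covering of a disk by a connected manifold, and hence a diffeomorphism. Therefore
\[
E=E_u:=\Psi\big(\{t\xi:\xi\in\S\cap H\,,\ 0<t<1+u(\xi)\}\big)\,,
\]
where $u\in C^{1,\alpha}(\S)$, $\|u\|_{C^0}\le Cr$ and $\|u\|_{C^1}=o(1)$.

\medskip

\noindent{\it Step two}: We derive an equation for $u$. We have $|E_u|=\frac1n\int_\S a\,(1+u)^n$. The normal of the radial graph, multiplied by the area element, is $N(\xi,u,\nabla u)$, where
\[
N(\xi,s,y)=(1+s)^{n-2}\big[(1+s+y\cdot\xi)\,\nu-a\,y\big]\,,\qquad y\in T_\xi\S\,.
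\]
Up to an additive constant, the surface energy of $E_u$ is thus
\[
\int_\S\A(\xi,u,\nabla u)+\int_{\pa\S}\int_0^{u}b(\xi,s)\,ds\,d\H^{n-2}\,,\qquad\A=\Phi\big(N-N_n\nabla h((1+s)\xi')\big)\,,
\]
where $b$ has Lipschitz norm $O(r)$. Let $\A_0=\Phi(N)$. For small $(s,y)$, both $\A-\A_0$ and $\pa_y(\A-\A_0)$ have Lipschitz norm $O(r)$. Moreover,
\begin{equation}\label{A0}
\A_0=\xi\cdot N+\big(|N|-\nu\cdot N\big)=a\,(1+s)^{n-1}+\frac{a^2}2\,|y|^2\,\psi(\xi,s,y)\,,
\end{equation}
with $\psi$ smooth and $\psi(\xi,0,0)=1$. For $\zeta\in C^1(\S)$ let
\[
I(\zeta)=\int_\S\pa_y\A(\xi,u,\nabla u)\cdot\nabla\zeta+\int_{\pa\S}b(\xi,u)\,\zeta\,d\H^{n-2}\,.
\]

Suppose first that $\int_\S a(1+u)^{n-1}\zeta=0$, and define $u_t$ by $(1+u_t)^n=(1+u)^n+nt(1+u)^{n-1}\zeta$. Then $|E_{u_t}|=|E_u|$, and $u_t=u+t\zeta+O(t^2)$ in $C^1$. Minimality for both signs of $t$ gives
\[
\Big|I(\zeta)+\int_\S\pa_s\A_0(\xi,u,\nabla u)\,\zeta\Big|\le Cr\int_\S|\zeta|\,.
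\]
By \eqref{A0}, $\pa_s\A_0=(n-1)\,a\,(1+u)^{n-1}+O(r+|\nabla u|^2)$. Hence
\[
|I(\zeta)|\le C\big(r+\|u\|_{C^1}^2\big)\int_\S|\zeta|\,.
\]
Since $|I(1)|\le Cr$, subtracting a constant extends this bound to every $\zeta$. By duality, $I(\zeta)=\int_\S q\,\zeta$ with $\|q\|_{L^\infty}\le C(r+\|u\|_{C^1}^2)$. Setting $Y=\pa_y\A(\xi,u,\nabla u)-a^2\nabla u$, we have shown that
\[
\int_\S(a^2\nabla u+Y)\cdot\nabla\zeta+\int_{\pa\S}b(\xi,u)\,\zeta\,d\H^{n-2}=\int_\S q\,\zeta\qquad\forall\zeta\in C^1(\S)\,.
\]

\medskip

\noindent{\it Step three}: This is a linear conormal problem for a fixed smooth operator on a fixed smooth domain. Its Schauder estimate \cite[Chapter 5]{Lie} reads
\[
\|u\|_{C^{1,\alpha}}\le C_\alpha\big(\|u\|_{C^0}+\|Y\|_{C^{0,\alpha}}+\|b(\cdot,u)\|_{C^{0,\alpha}}+\|q\|_{L^\infty}\big)\,.
\]
By \eqref{A0}, $\pa_y\A_0-a^2y$ vanishes to second order at $(s,y)=(0,0)$. Therefore
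\[
\|Y\|_{C^{0,\alpha}}\le Cr+C\big(r+\|u\|_{C^1}\big)\|u\|_{C^{1,\alpha}}\,.
\]
Since $\|u\|_{C^1}=o(1)$ and $\|u\|_{C^{1,\alpha}}$ is finite, the quadratic terms can be absorbed for $m\le m_\alpha$. Thus $\|u\|_{C^{1,\alpha}}\le C_\alpha r$, and $f_m(\xi)=p_m+rS_m\Psi((1+u(\xi))\xi)$ has the required properties.
\end{proof}

\section{First order corrections and sharpness}\label{section first order}

\begin{proof}[Proof of Theorem \ref{thm first order}-(i)]
Given $p\in\pa A$, we rescale around $p$ by the factor $s=(m/|W_p|)^{1/n}$, and rotate so that $T_p=H$. By \eqref{absorb} the energy becomes $s^{n-1}\E$, with $K_p$ in place of $K$ and $\e=Cs$. On bounded sets, and uniformly in $p$, the wall is the graph of a function
\[
h=\frac s2\,\II_p(x',x')+o(s)\qquad\mbox{in $C^1$}\,.
\]
The potential is $s\,g(p)+o(s)$. The function $\s-k(p)\cdot\nu_A$ is $C^1$ and vanishes at $p$, so the rescaled adhesion is $s\,l_p(x')+o(s)$ with $l_p$ linear. The section $D_p=K_p\cap\pa H$ has its barycenter at the origin, and hence $\int_{D_p}l_p=0$. Moreover,
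\[
|\Om\cap K_p|=|W_p|-\int_{D_p}h+O(s^2)\,,\qquad\int_{K_p\cap\pa\Om}x\cdot\nu_\Om=\int_{D_p}(x'\cdot\nabla h-h)+O(s^2)\,.
\]
Inserting these in \eqref{Estar}, we find $\E_*=n|W_p|+s\,|W_p|\,\beta(p)+o(s)$, that is,
\begin{equation}\label{expansion}
s^{n-1}\E_*=n\,|W_p|^{1/n}m^{(n-1)/n}+m\,\beta(p)+o(m)\,.
\end{equation}

By Lemma \ref{lemma energy}, the right-hand side of \eqref{expansion} bounds $\gamma(m)$ from above for every $p$. For $p=p_m$ the rescaled minimizer is $Cs$-trapped by Theorem \ref{thm main}, so the same lemma gives the opposite inequality. Now $\beta$ is continuous, $|W_{p_m}|\ge v_0$, and the limit points of $p_m$ lie in $Z$. The claims follow by comparing $p_m$ with a minimum point of $\beta$ on $Z$. If $K=B$, then $D_p$ is a disk of radius $(1-\s(p)^2)^{1/2}$, and a direct integration gives the formula for $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm first order}-(ii)]
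{\it Step one}: We linearize the Euler--Lagrange equations. We translate the coordinates of section \ref{section smooth} so that $\S=S^{n-1}\cap\{\xi_n\ge-\s_0\}$. The rescaled interface is $M=f(\S)$, where $\|f-\Id\|_{C^{1,1/2}}\le Cr$. Along a subsequence of any sequence $m\to0$, the functions $w_m=(|f|-1)/r$ converge in $C^1(\S)$ to some $w$, and $\II_{p_m}$ converges in these coordinates to some form $\II$.

Since $g$ is Lipschitz, the distributional mean curvature of $M$ is $\lambda_m+O(r^2)$ for a constant $\lambda_m$. Away from its boundary, $M$ is a radial graph $|x|=\exp(v)$ with $v=rw+o(r)$ in $C^1$. In the weak sense,
\[
-\Div\frac{\nabla v}{\sqrt{1+|\nabla v|^2}}+\frac{n-1}{\sqrt{1+|\nabla v|^2}}=\exp(v)\,\big(\lambda_m+O(r^2)\big)\,.
\]
It follows that $\lambda_m=n-1+O(r)$, and that $\Delta w+(n-1)w$ is constant.

At a point $x=f(\xi)$ with $\xi\in\pa\S$ we have
\[
\nu_E=\frac x{|x|}-r\nabla w+o(r)\,,\qquad\nu_\Om=-e_n+O(r)\,,\qquad x\cdot\nu_\Om=\s_0+\frac r2\,\II(\xi',\xi')+o(r)\,.
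\]
By (i), $\s(p_m)=\s_0+o(r)$. Also $\nabla\s(p_m)\to0$, since $p_m$ approaches minimum points of $\s$. Young's law $\nu_E\cdot\nu_A=\s$, see \cite[Corollary 1.4]{DPM}, thus reads $\nu_E\cdot\nu_\Om=\s_0+o(r)$. Collecting the terms of order $r$, we arrive at
\begin{equation}\label{linearized}
\Delta w+(n-1)w={\rm const}\ \mbox{ in $\S$}\,,\qquad\s_0\,w-e_n\cdot\nabla w=\frac12\,\II(\xi',\xi')\ \mbox{ on $\pa\S$}\,.
\end{equation}

\medskip

\noindent{\it Step two}: We solve \eqref{linearized}. We have $(1-t^2)\chi'=(n+1)t\chi-1$, and by differentiation $(1-t^2)\chi''-(n+3)t\chi'-(n+1)\chi=0$. Since $\II^\circ(\xi',\xi')$ is a harmonic quadratic polynomial, the second identity says that $U=\chi(\xi_n)\,\II^\circ(\xi',\xi')$ solves $\Delta U+(n-1)U=0$. The first identity gives
\[
\s_0\,U-e_n\cdot\nabla U=\big(1+n\s_0\chi(-\s_0)\big)\,\II^\circ(\xi',\xi')\qquad\mbox{on $\pa\S$}\,.
\]
The factor is positive, because using $t\le s$ in the definition of $\chi$ gives $t\chi(t)\le1/(n+1)$. Let $\Theta=U/(2+2n\s_0\chi(-\s_0))$. Then $w-\Theta$ solves \eqref{linearized} with two constant right-hand sides. The functions $1$ and $\xi_n$ do the same, with the independent pairs $(n-1,\s_0)$ and $(0,-1)$. So, up to an affine function, $w-\Theta$ solves the homogeneous problem.

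Every solution of the homogeneous problem is affine. To see this, write $\xi=(\zeta\sin\vartheta,\cos\vartheta)$ with $0\le\vartheta\le\vartheta_0$, and expand in spherical harmonics of $\zeta\in S^{n-2}$. The component of degree zero is smooth at the pole, and hence is a multiple of $\cos\vartheta$. For a component $q(\vartheta)\sin\vartheta$ of degree $l\ge1$, the function $q$ is smooth at $0$ and
\[
(q'\sin^n\vartheta)'=(l-1)(l+n-2)\,q\,\sin^{n-2}\vartheta\,,\qquad q'(\vartheta_0)=0\,.
\]
Multiplying by $q$ and integrating, we see that $q$ is constant if $l=1$, and zero if $l\ge2$.

Thus $w-\Theta$ is affine. Let $\Theta_m$ be defined as $\Theta$, with $\II_{p_m}$ in place of $\II$. Let $a_m+b_m\cdot\xi$ be the $L^2$-projection of $w_m-\Theta_m$ on affine functions. Since the sequence was arbitrary, $w_m=\Theta_m+a_m+b_m\cdot\xi+o(1)$ uniformly, with $a_m$ and $b_m$ bounded. Hence $|f-rb_m|=1+ra_m+r\,\Theta_m+o(r)$, which is the claim in the rescaled coordinates.
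\end{proof}

\begin{proof}[Proof of Proposition \ref{prop sharp}]
By Theorem \ref{thm main}, $p_m\to0$, so the droplet lies on the flat part of the wall. Let $E=E_m/r_m\subset H$. Suppose that its interface lies in $\{y:||y-x|-1|\le\eta\}$, where $0<\eta\le\e_m$. We must show that $\eta\ge c\,\e_m$.

The sets $H\cap B_{x,1-\eta}$ and $H\setminus\ov B_{x,1+\eta}$ are connected and miss the interface. Since $|E|=v_0$, we get $H\cap B_{x,1-\eta}\subset E\subset B_{x,1+\eta}$, and then $|x_n-\s_0|\le C\eta$. With $\rho=(1-\s_0^2)^{1/2}$, the wetted region of $E$ therefore contains the disk of center $x'$ and radius $(1-C_1\eta)\rho$.

Let $F_\lambda$ be the image of $H\cap B_{\s_0e_n,1}$ under the volume-preserving map $y\mapsto(x'+\lambda y',\lambda^{1-n}y_n)$. Let $\F_0$ be the surface energy in $H$ with constant adhesion $\s_0$. By \eqref{absorb} and \eqref{cone isop}, $F_1$ minimizes $\F_0$ among sets of volume $v_0$. As $\F_0(F_\lambda)$ is smooth in $\lambda$, for $\lambda=1-2C_1\eta$ we have
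\[
\F_0(F_\lambda)\le\F_0(F_1)+C\eta^2\le\F_0(E)+C\eta^2\,.
\]
The wetted region of $E$ contains that of $F_\lambda$, together with a surrounding annulus of area at least $c\,\eta$. On half of this annulus $|y|\ge\rho/2$, so that $\s(r_my)-\s_0\ge c\,\e_m$. Since $\s\ge\s_0$ everywhere, the minimality of $E$ gives
\[
c\,\eta\,\e_m\le\F_0(F_\lambda)-\F_0(E)\le C\eta^2\,.\qedhere
\]
\end{proof}

\end{document}
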